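\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Ent}{\mathsf{H}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bdel}{\boldsymbol{\delta}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}

\begin{document}

\title{Optimal Multiplexing Gain of Joint Transmission for Multi-Cell MIMO Systems with Limited CSI Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
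This paper determines how much joint transmission can gain in a large downlink when channel state information (CSI) is accurate locally but only coarsely exchanged. There are $L$ base stations (BSs) with $M$ antennas each and $K$ single-antenna users. At power $P$, every BS knows its own channels exactly and all other channels up to an error of variance of order $P^{-\alpha}$. We prove that the optimal number of degrees of freedom (DoF) per user is a staircase in the number of BSs. If $K/M\to\infty$ and $(K/M)^a\ll L\ll (K/M)^{a+1}$ for an integer $a$, it converges to $\min\{1,a\alpha\}$. Each further factor of $K/M$ in the number of BSs is therefore worth as much as another $\alpha\log_2 P$ exchanged bits per channel coefficient. The converse holds for arbitrary nonlinear codes, even if all BSs know all messages and all users know all channels. The matching scheme is linear and shares no data, since every BS sends its own stream to every user. Coherent joint transmission thus has asymptotically no DoF advantage over non-coherent joint transmission, while the latter can outperform the best single-BS association by an arbitrarily large factor. Any $\alpha>0$ suffices to approach the full multiplexing gain with polynomially many BSs. For $\alpha=0$, no number of BSs gives more than $9(M/K)^{1/3}$ DoF per user.
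\end{abstract}

\section{Introduction}

Wireless networks meet growing traffic by adding antennas, either in large arrays as in Massive MIMO \cite{Marzetta} or spread over many sites as in cell-free systems \cite{Ngo}. Once the users outnumber the antennas of a single base station (BS), interference can be removed only if the BSs act together. They may share two things for this purpose: user data and channel state information (CSI). In time-division duplex operation, a BS measures its own channels directly. Its knowledge of the other BSs' channels arrives over a backhaul, in quantized form, and must be renewed whenever the fading changes.

Van Chien, Bj\"ornson, and Larsson \cite{Chien} asked whether joint transmission yields substantial gains in such networks. They studied non-coherent joint transmission, in which several BSs send independent streams to the same user, and solved the joint power allocation and user association problem by linear programming. In their simulations with four BSs, the average gain over single-BS association was modest, and coherent transmission of shared data added little. These findings concern maximum ratio and zero-forcing (ZF) precoding. Distributed linear precoders have since been optimized \cite{Miretti}, but such results do not bound what other coding schemes could achieve.

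The value of CSI is usually quantified through the degrees of freedom (DoF), with an estimation error whose variance decays as $P^{-\alpha}$ in the power $P$. ZF based on a common estimate gives $\alpha$ DoF per user \cite{Jindal}. A $K$-antenna transmitter that has only this estimate cannot exceed $1+(K-1)\alpha$ DoF in total \cite{DavoodiJafar}. Much less is known when the transmitters have different estimates. It was shown in \cite{deKerret} that conventional ZF is then limited by the worst estimate, whereas for two users the best estimate can be exploited. The upper bound of \cite{Bazco1} lets the transmitters pool their estimates, and it is attained in a regime of weak CSI. Pooling exact local CSI produces exact global CSI, so that argument gives only the trivial bound in our setting. The work \cite{Bazco2} treats another pattern, in which some antennas are fully informed and the others are not. To our knowledge, it has been open where between $\alpha$ and $1$ the DoF per user of a large network with exact local CSI lies.

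We answer this question for $L$ BSs with $M$ antennas each and $K$ users. Away from the jumps, the optimal DoF per user is asymptotically
\begin{equation}\label{eq:staircase}
\min\left\{1,\ \alpha\left\lfloor \frac{\log L}{\log (K/M)}\right\rfloor\right\}.
\end{equation}
The contributions are the following.
\begin{itemize}
\item We construct a recursive alignment scheme in which each BS repeatedly cancels the interference caused by the error in the shared estimate of its own channel. With $a$ levels of recursion, the CSI accuracy exponent is effectively multiplied by $a$. No data is shared.
\item We prove a matching converse for all codes, with full data sharing and global CSI at the users. Its main step redraws the channel of one BS, which leaves the signals of all other BSs unchanged.
\item We compare the three modes considered in \cite{Chien}. Coherent and non-coherent joint transmission both attain \eqref{eq:staircase}, whereas single-BS association with a fixed array size gives at most $\alpha$.
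\item We show that the DoF with unboundedly many BSs is discontinuous at $\alpha=0$ when $K/M$ is large.
\end{itemize}

Several ingredients come from earlier work. The first level of our scheme is a form of the X-network alignment of Cadambe and Jafar \cite{CadambeJafar}. Recovering polynomials in the channel gains at the receivers is as in \cite{Shomorony}, and aligning signals so that receivers obtain sums is as in \cite{Niesen}. The converse examines codewords with equal noiseless images, as does \cite{DavoodiJafar}. It also uses conditionally independent copies \cite{ZhangYeung}, a Shearer-type use of submodularity \cite{Madiman}, and a minimization modeled on the density-restoring partitions of \cite{GPW}. The proofs below rely on none of these papers' theorems.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:ach} and~\ref{sec:conv} give the lower and upper bounds, and Section~\ref{sec:law} combines them. Section~\ref{sec:concl} concludes, and the longer proofs are collected in the Appendix.

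\textit{Notations:} Bold symbols denote vectors, arrays, and linear maps, and $(\cdot)^T$ is the transpose. Logarithms are to base two. Entropy, differential entropy, and mutual information are written $\Ent$, $\mathsf h$, and $\MI$. The operations $\vee$ (maximum), $\wedge$ (minimum), and $(\cdot)^+$ act entrywise. A subscript $-j$ collects all BS indices other than $j$.

\section{System Model and Performance Measure}\label{sec:model}

The network has $L$ BSs with $M$ antennas each and $K$ single-antenna users. We write
\[
\kappa=K/M .
\]
In slot $t$, BS $l$ sends $\bx_l(t)\in\mathbb C^M$ and user $k$ receives
\begin{equation}
y_k(t)=u_k(t)+\nu_k(t),\qquad u_k(t)=\sum_{l=1}^L \bh_{l,k}^T(t)\,\bx_l(t),
\end{equation}
with independent noise $\nu_k(t)\sim\mathcal{CN}(0,1)$.

\subsection{Channel Knowledge}

Fix $\alpha\in[0,1]$. The channels are Rayleigh fading and decompose as
\begin{equation}
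\bh_{l,k}(t)=\hat{\bh}_{l,k}(t)+\eta\,\be_{l,k}(t),\qquad \eta=P^{-\alpha/2}.
\end{equation}
All vectors $\hat\bh_{l,k}(t)$ and $\be_{l,k}(t)$ are independent and distributed as $\mathcal{CN}(\mathbf 0,\beta_{l,k}\mathbf I_M)$. The large-scale fading coefficients $\beta_{l,k}>0$ are arbitrary and do not depend on $P$.

Over a codeword of $n$ slots, let $\hat\cH$ collect all the estimates $\hat\bh_{l,k}(t)$, and let $\cE_l$ collect the errors $\be_{l,k}(t)$ of BS $l$. BS $l$ knows $(\hat\cH,\cE_l)$. It thus knows its own channels exactly, and the other channels with the accuracy provided by about $\alpha\log P$ bits per coefficient. This knowledge covers the whole codeword in advance, as when the slots are subcarriers. The case $\alpha=0$ gives the BSs at least as much information as no exchange at all. The users know $\cH=(\hat\cH,\cE_1,\ldots,\cE_L)$.

\subsection{Downlink Transmission Modes}

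The messages $W=(W_1,\ldots,W_K)$ are independent and uniform, with rates $R_1,\ldots,R_K$, and are independent of $\cH$. The sequence $\bx_l$ is an arbitrary function of $(\hat\cH,\cE_l)$ and of the data available at BS $l$, subject to $\sum_t\mathbb E\|\bx_l(t)\|^2\le nP$. Any further randomness used by the code may be appended to $\hat\cH$. Following \cite{Chien}, we distinguish three modes.
\begin{itemize}
\item \emph{Single-BS association} (sb): each message is given to one BS. The association may be optimized, but it does not depend on the fading realization.
\item \emph{Non-coherent joint transmission} (nc): each message consists of $L$ independent parts, and part $l$ is given only to BS $l$.
\item \emph{Coherent joint transmission} (coh): every BS knows $W$.
\end{itemize}
The modes differ only in the placement of data. In particular, ``non-coherent'' refers to the independence of the streams, and the CSI includes phases in all three modes. If $C_\Sigma(P)$ is the sum capacity of a mode, its DoF per user is
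\[
d=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{K\log P}.
\]
Clearly $d^{\mathrm{sb}}\le d^{\mathrm{nc}}\le d^{\mathrm{coh}}\le 1$.

\section{Achievable DoF with Non-Coherent Joint Transmission}\label{sec:ach}

A BS can compute the interference that its own estimation error causes at all $K$ users, but it cannot cancel $K$ values per slot with $M$ antennas. Suppose, however, that its signal occupies much less than a fraction $1/\kappa$ of the slots. Then it has room to send a weaker correction that is spread over more slots. The correction leaves a still weaker error, and the step can be repeated.

\subsection{Nested Alignment}

Fix integers $a,G\ge1$ and let $L=G^a$. Place the BSs at the leaves of a complete $G$-ary tree. For $0\le i\le a$, the \emph{level-$i$ group} $\cG_i(l)$ consists of the $G^i$ BSs that have the same ancestor as BS $l$ at height $i$.

Transmission takes place in frames of $T$ slots. Each BS owns $n_0$ \emph{data slots}, and the remaining slots are auxiliary. Let $\cT_i(l)$ be the set of data slots owned by members of $\cG_i(l)$. Let $\cV_i(l)$ be the space of $K\times Ln_0$ arrays, indexed by users and data slots, that vanish outside $\cT_i(l)$. For a signal $\bx$ sent by BS $l$ during a frame, $\hat{\mathbf H}_l\bx$ and $\mathbf E_l\bx$ denote the $K\times T$ arrays with entries $\hat\bh_{l,k}^T(t)\bx(t)$ and $\be_{l,k}^T(t)\bx(t)$.

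\begin{lemma}\label{lem:align}
As $n_0\to\infty$, there are frames of length $T=Ln_0\left(1+a\lceil\kappa\rceil/G+o(1)\right)$ with the following property. Almost surely, there exist a linear receive filter $\bD:\mathbb C^{K\times T}\to\mathbb C^{K\times Ln_0}$, acting on each user's row separately, and linear precoders $\bLam_{l,i}:\cV_{i-1}(l)\to\mathbb C^{M\times T}$, all determined by $\hat\cH$, such that
\begin{equation}\label{eq:align}
\bD\hat{\mathbf H}_l\bLam_{l,i}\bv=\bv,\qquad \bD\mathbf E_l\bLam_{l,i}\bv\in\cV_i(l)
\end{equation}
for all $l$, all $1\le i\le a$, and all $\bv\in\cV_{i-1}(l)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:align}.
\end{proof}

One filter serves all BSs and all levels. The second relation in \eqref{eq:align} says that the error left by level $i$ is an admissible input to level $i+1$.

\subsection{Recursive Error Cancellation}

\begin{theorem}\label{thm:ach}
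If $a,G\ge1$ are integers and $L\ge G^a$, then
\begin{equation}\label{eq:ach}
d^{\mathrm{nc}}\ \ge\ \frac{G}{G+a\lceil\kappa\rceil}\,\min\{1,a\alpha\}.
\end{equation}
All users attain this DoF simultaneously, with linear precoding and Gaussian codebooks.
\end{theorem}
\begin{proof}
Silence all but $G^a$ BSs, so that we may take $L=G^a$. BS $l$ places i.i.d.\ $\mathcal{CN}(0,1)$ code symbols of its $K$ streams in an array $\mathbf s_l\in\cV_0(l)$. Starting from $\bv_l^{(0)}=\mathbf s_l$, it computes
\[
\bx_l^{(i)}=\bLam_{l,i}\bv_l^{(i-1)},\qquad \bv_l^{(i)}=-\bD\mathbf E_l\bx_l^{(i)}\in\cV_i(l),\qquad i=1,\ldots,a .
\]
This requires only $\mathbf s_l$, $\hat\cH$, and $\cE_l$. It then sends $\bx_l=\sqrt{cP}\sum_{i=1}^a\eta^{i-1}\bx_l^{(i)}$, with a constant $c>0$. By \eqref{eq:align},
\[
\bD(\hat{\mathbf H}_l+\eta\mathbf E_l)\bx_l^{(i)}=\bv_l^{(i-1)}-\eta\,\bv_l^{(i)} .
\]
The sum over $i$ telescopes, so the array $\mathbf y$ of received signals satisfies
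\begin{equation}\label{eq:telescope}
\frac{\bD\mathbf y}{\sqrt{cP}}=\sum_l\mathbf s_l-\eta^a\sum_l\bv_l^{(a)}+\frac{\bD\boldsymbol\nu}{\sqrt{cP}} .
\end{equation}

Use a frame only on the event $\mathcal A$ that $\bD$ and all $\bLam_{l,i}$ have operator norm at most $A$. This event is determined by $\hat\cH$. On $\mathcal A$, all $\bx_l^{(i)}$ and $\bv_l^{(i)}$ have finite second moments that do not depend on $P$. Hence a constant $c$ meets the power constraints.

The arrays $\mathbf s_l$ have disjoint supports. By \eqref{eq:telescope}, user $k$ estimates each of its symbols with mean square error $O(P^{-a\alpha}+P^{-1})$ on $\mathcal A$. Since the Gaussian distribution maximizes entropy, each of its $L$ streams has a mutual information with its estimate of at least
\[
\Pr(\mathcal A)\,n_0\left(\min\{1,a\alpha\}\log P-O(1)\right)
\]
per frame. Random coding over independent frames, with all other streams treated as noise, achieves this rate. Divide by $T\log P$ and let $P$, $A$, and $n_0$ tend to infinity in this order.
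\end{proof}

\section{Upper Bound for Coherent Joint Transmission}\label{sec:conv}

In the scheme above, each layer of a BS's signal occupies a factor $G\gg\kappa$ fewer slots than the weaker layer that corrects it. This section shows that every code is subject to a similar constraint.

\subsection{A Resampling Inequality}

Fix $P\ge4$ and a reliable code for the coherent mode. Take $n$ so large that Fano's inequality gives $\Ent(W_k|y_k,\cH)\le n$ for all $k$. Put
\[
q=\lceil\tfrac12\log P\rceil,\qquad p=\lfloor\alpha q\rfloor,\qquad V=2nq ,
\]
so that $\frac12\le\eta2^p\le2$. We write $A\lesssim B$ if $A\le B+O(n\log(q+1))$. Implied constants are independent of $n$, $P$, and the code, so these error terms are negligible compared with $V$ as $P\to\infty$.

A \emph{profile} is a random vector $r\in\{0,\ldots,q\}^n$. Its \emph{volume} is $|r|=2\sum_t\mathbb E\,r(t)\le V$. For a sequence $v$ of complex vectors, define
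\[
Q_rv=\left(\lfloor 2^{-r(t)}v(t)\rfloor\right)_{t=1}^n ,
\]
where all real and imaginary parts are rounded down. Thus $Q_r$ keeps the binary digits above level $r(t)$ in slot $t$.

Fix a set $\cK$ of $m$ users, and let $U=(W_\cK,(Q_0u_k)_{k\in\cK})$. Draw $W'$ as a conditionally independent copy of $W$ given $(U,\cH)$. Let $\bx_l'$ and $u_k'$ be the signals produced by $(W',\cH)$. Then $(W',\cH)$ has the same law as $(W,\cH)$, and
\begin{equation}\label{eq:collide}
W'_\cK=W_\cK,\qquad |u_k(t)-u_k'(t)|\le\sqrt2\quad (k\in\cK).
\end{equation}
Put $\bdel_l=\bx_l-\bx_l'$. Let $\sigma_l(t)$ be the least $s\in\{0,\ldots,q\}$ with $\|\bdel_l(t)\|\le2^s$, or $q$ if there is none, and write $\sigma=(\sigma_1,\ldots,\sigma_L)$. For a profile $r$ that is a function of $\sigma$, define
\begin{align}
N(r)&=\sum_{l=1}^L\left|(\sigma_l-r)^+\right|,\\
\varphi(r)&=\sum_{k\in\cK}\Big(|r|-\Ent(Q_0u_k\,|\,Q_ru_k,W_\cK,\cH,\sigma)\Big).\label{eq:phi}
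\end{align}
The quantity $N(r)$ measures how active the BSs are above $r$. The quantity $\varphi(r)$ measures the space below $r$ that interference leaves free at the users in $\cK$.

\begin{lemma}\label{lem:resample}
For every profile $r$ that is a function of $\sigma$,
\begin{equation}\label{eq:resample}
\sum_{j=1}^L\Big(\varphi\big(r\vee(\sigma_j-p)^+\big)-\varphi(r)\Big)\ \lesssim\ 2M\,N(r)+mV .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:resample}.
\end{proof}

The estimation error of BS $j$ produces interference up to level $\sigma_j-p$. The coefficient of $N(r)$ in \eqref{eq:resample} is $2M$, although $\varphi$ counts $m$ users. To keep these levels free at $m\gg M$ users, a BS must therefore be active over a much larger volume at lower levels.

\subsection{Bound on the DoF}

\begin{theorem}\label{thm:conv}
If $a\ge0$, $b\ge2$, and $\mu\ge1$ are integers with $L<\mu b^a$, then
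\begin{equation}\label{eq:conv}
d^{\mathrm{coh}}\ \le\ a\alpha+\sqrt{\frac{8\mu}{\kappa}}+\frac{4b+2}{\mu}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

The proof cuts the signal levels of each slot into bands according to the number of active BSs. Levels with fewer than $\mu$ active BSs carry little information. Below them are $a$ bands, across each of which this number grows by a factor $b$. By Lemma~\ref{lem:resample}, essentially only the top $p$ levels of each band can be free of interference.

\section{Optimal DoF and BS-User Association}\label{sec:law}

The two bounds meet when the network is large.

\begin{theorem}[Staircase law]\label{thm:law}
Fix $\alpha\in[0,1]$ and an integer $a\ge0$. Consider any sequence of networks with $\kappa\to\infty$ and $L/\kappa^{a+1}\to0$. If $a\ge1$, assume also that $L/\kappa^a\to\infty$. Then, for arbitrary large-scale fading coefficients,
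\[
\lim d^{\mathrm{nc}}=\lim d^{\mathrm{coh}}=\min\{1,a\alpha\}.
\]
\end{theorem}
\begin{proof}
For the lower bound with $a\ge1$, apply Theorem~\ref{thm:ach} with $G=\lfloor L^{1/a}\rfloor$, for which $G/\kappa\to\infty$. For the upper bound, put
\[
\varepsilon=\max\left\{(L/\kappa^{a+1})^{1/(2a+1)},\ \kappa^{-1/2}\right\},\qquad \mu=\lfloor\varepsilon\kappa\rfloor+1,\qquad b=\lfloor\varepsilon^2\kappa\rfloor+1 .
\]
Then $\varepsilon\to0$, $b\ge2$, and $\mu b^a>\varepsilon^{2a+1}\kappa^{a+1}\ge L$. For $\kappa\geq1$, Theorem~\ref{thm:conv} gives $d^{\mathrm{coh}}\le a\alpha+4\sqrt\varepsilon+10\varepsilon$.
\end{proof}

Theorem~\ref{thm:ach} gives all users the same DoF, so the same limit holds under max-min fairness. The upper bound uses only $\kappa\to\infty$ and $L/\kappa^{a+1}\to0$, which leads to the following comparison of association rules.

\begin{corollary}\label{cor:assoc}
Fix $M$ and a non-integer $\gamma>1$. If $K\to\infty$ and $L=K^{\gamma+o(1)}$, then
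\[
\limsup d^{\mathrm{sb}}\le\alpha,\qquad \lim d^{\mathrm{nc}}=\lim d^{\mathrm{coh}}=\min\{1,\lfloor\gamma\rfloor\alpha\}.
\]
\end{corollary}
\begin{proof}
The second statement is Theorem~\ref{thm:law}. Under single-BS association, at most $K$ BSs hold data. The signals of the others are functions of $\cH$, which the users can subtract, and their estimates act only as shared randomness. The remaining network has at most $K=o(\kappa^2)$ BSs, so the upper bound with $a=1$ applies.
\end{proof}

For example, with $\alpha=1/4$ and $\gamma=1.5,\,2.5,\,3.5,\,4.5$, joint transmission gives $1/4$, $1/2$, $3/4$, and $1$ DoF per user in the limit. Single-BS association gives at most $1/4$ in all four cases.

\begin{corollary}\label{cor:jump}
Fix $K$ and $M$. If $\alpha>0$, then $d^{\mathrm{nc}}\to1$ as $L\to\infty$. If $\alpha=0$, then $d^{\mathrm{coh}}\le9\kappa^{-1/3}$ for every $L$.
\end{corollary}
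\begin{proof}
For $\alpha>0$, take $a=\lceil1/\alpha\rceil$ and $G\to\infty$ in \eqref{eq:ach}. For $\alpha=0$, we may assume $\kappa\ge1$. Take $b=2$, $\mu=\lceil3\kappa^{1/3}\rceil\le4\kappa^{1/3}$, and $a$ large in \eqref{eq:conv}, and note that $\sqrt{32}+10/3<9$.
\end{proof}

\begin{remark}
These are high-power results for $K\gg M$, so they do not conflict with the finite-power simulations of \cite{Chien}, where $M>K$. The scheme uses very long frames, since it interpolates polynomials in $KLM$ variables, and it needs the CSI of a frame in advance. We have not determined the DoF in the transition windows $L=\Theta(\kappa^a)$, nor whether the higher steps can be reached with causal CSI. We also do not claim that the exponent $1/3$ in Corollary~\ref{cor:jump} is optimal.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have found the asymptotically optimal multiplexing gain of a downlink in which exact local CSI is combined with coarsely exchanged CSI. The DoF per user rises by $\alpha$ whenever the number of BSs passes another power of $K/M$, until it reaches one, and no code does better. Independent streams from many BSs attain this limit. In terms of DoF, associating each user with many BSs can therefore be decisive, while giving the same data to several BSs adds asymptotically nothing.

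\appendix

\subsection{Proof of Lemma~\ref{lem:align}}\label{app:align}

Introduce one variable $z_{l,k,j}$ for each BS $l$, user $k$, and antenna $j$. The estimates in slot $t$ form a point $\hat z(t)\in\mathbb C^{KLM}$. The polynomials of total degree at most $\omega$ form a space of dimension $J(\omega)=\binom{\omega+KLM}{KLM}$. The determinant of the evaluation map at $J(\omega)$ points is a nonzero polynomial in these points. Hence, almost surely, such a polynomial is determined by its values on $J(\omega)$ given slots, and it can take arbitrary values on any given set of at most $J(\omega)$ slots.

\emph{The frame.} For $1\le i\le a$, let $\omega_i$ be the least integer with $J(\omega_i)\ge G^{i-1}n_0$. Since $J(\omega+1)/J(\omega-1)\to1$, we have $J(\omega_i+1)=(1+o(1))G^{i-1}n_0$. Give each level-$i$ group $\lceil\kappa\rceil$ auxiliary blocks of its own, indexed by $f$, with $J(\omega_i+1)$ slots each. There are $G^{a-i}$ groups at level $i$. The total number of auxiliary slots is thus $(1+o(1))\,a\lceil\kappa\rceil Ln_0/G$, as required.

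\emph{The filter.} Assign distinct pairs $(f_k,j_k)\in\{1,\ldots,\lceil\kappa\rceil\}\times\{1,\ldots,M\}$ to the users. For a data slot $t$, write $\cG_i[t]$ for the level-$i$ group of its owner, and define the derivation
\[
\partial_{t,i,f}=\sum_{l\in\cG_{i-1}[t]}\ \sum_{k:\,f_k=f}\frac{\partial}{\partial z_{l,k,j_k}} .
\]
Given an array $\mathbf y$, let $F_{k,t,i,f}$ be the polynomial of degree at most $\omega_i+1$ that interpolates row $k$ on auxiliary block $f$ of $\cG_i[t]$. Set
\begin{equation}\label{eq:filter}
(\bD\mathbf y)_k(t)=y_k(t)+\sum_{i=1}^a\sum_f\big(\partial_{t,i,f}F_{k,t,i,f}\big)(\hat z(t)).
\end{equation}

\emph{The precoders.} Given $\bv\in\cV_{i-1}(l)$, choose polynomials $g_{f,j}$ of degree at most $\omega_i$ such that
\[
g_{f_k,j_k}(\hat z(t))=v_k(t)\qquad\text{for all $k$ and all } t\in\cT_{i-1}(l).
\]
The solution with least coefficient norm is linear in $\bv$. Antenna $j$ of BS $l$ sends
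\[
(\bLam_{l,i}\bv)_j(t)=
\begin{cases}
g_{f,j}(\hat z(t)), & t\text{ in auxiliary block $f$ of }\cG_i(l),\\
-\sum_f(\partial_{t,i,f}\,g_{f,j})(\hat z(t)), & t\in\cT_i(l),\\
0,&\text{otherwise}.
\end{cases}
\]

\emph{Verification.} This signal is confined to $\cT_i(l)$ and the auxiliary blocks of $\cG_i(l)$. By \eqref{eq:filter}, $\bD$ maps every array supported on these slots into $\cV_i(l)$. This proves the second relation in \eqref{eq:align}, and also the first one outside $\cT_i(l)$.

Now let $\mathbf y=\hat{\mathbf H}_l\bLam_{l,i}\bv$ and $t\in\cT_i(l)$. Uniqueness of interpolation gives $F_{k,t,i,f}=\sum_jz_{l,k,j}\,g_{f,j}$, and the polynomials of all other levels vanish. By the product rule,
\[
\sum_f\partial_{t,i,f}F_{k,t,i,f}=\sum_{f,j}z_{l,k,j}\,\partial_{t,i,f}\,g_{f,j}+\sum_{f,j}(\partial_{t,i,f}\,z_{l,k,j})\,g_{f,j}.
\]
At $\hat z(t)$, the first sum equals $-y_k(t)$. The second sum equals $g_{f_k,j_k}$ if $l\in\cG_{i-1}[t]$, that is, if $t\in\cT_{i-1}(l)$, and it is zero otherwise. Hence $(\bD\mathbf y)_k(t)=v_k(t)$. \hfill$\square$

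\subsection{Proof of Lemma~\ref{lem:resample}}\label{app:resample}

\emph{Preliminaries.} A profile has entropy at most $n\log(q+1)$. Thus $\Ent(\sigma)\lesssim0$, and conditioning on a bounded number of profiles changes a discrete entropy by a negligible amount.

Call a sequence $v(t)\in\mathbb C^\ell$ \emph{$s$-small}, for a profile $s$, if
\[
\sum_t\mathbb E\log\left(2+2^{-s(t)}\|v(t)\|\right)=O(n).
\]
This property is preserved under increasing $s$, under sums, and under multiplication by random variables with bounded second moments. The last assertion needs no independence, since $\log(2+xy)\le\log(2+x)+\log(2+y)$ for $x,y\ge0$. A sequence of average power $O(P)$ is small for the constant profile $q$. For any profiles $r$ and $s$,
\begin{equation}\label{eq:small}
v-v'\text{ is $s$-small}\quad\Longrightarrow\quad \Ent(Q_rv\,|\,v',r,s)\lesssim\ell\,|(s-r)^+| .
\end{equation}
Indeed, an integer random variable $X$ satisfies $\Ent(X)\le2\,\mathbb E\log(2+|X|)+O(1)$, so $Q_sv-Q_sv'$ has entropy $O(n)$. Given $Q_sv$, $r$, and $s$, specifying $Q_rv$ takes at most $2\ell\sum_t(s(t)-r(t))^+$ further bits.

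The sequence $y_k-Q_0u_k$ is unit noise plus an independent term of modulus at most $\sqrt2$. Hence $\MI(W_k;y_k|Q_0u_k,\cH)\le n\log3$, and Fano's inequality gives
\begin{equation}\label{eq:fano}
\Ent(W_k\,|\,Q_0u_k,\cH)\lesssim0 .
\end{equation}
Since $\Ent(Q_0u_k)\lesssim V$ by \eqref{eq:small}, it follows that $\Ent(U|\cH)\lesssim mV$.

Put $Z_l=Q_{\sigma_l}\bx_l$ and $Z=(Z_1,\ldots,Z_L)$. The sequence $\bdel_l$ is $\sigma_l$-small, so
\begin{equation}\label{eq:Zknown}
\Ent(Z_l\,|\,\bx_l',\sigma)\lesssim0 .
\end{equation}
Moreover, $\MI(Z;W'|U,\cH)\le\MI(W,\sigma;W'|U,\cH)\le\Ent(\sigma)$. Therefore
\begin{equation}\label{eq:Z}
\Ent(Z|\cH)\le\Ent(U|\cH)+\MI(Z;W'|U,\cH)+\Ent(Z|W',\cH)\lesssim mV .
\end{equation}

\emph{Step 1: Redrawing one BS's error.} Fix $j$, and put $r'=r\vee(\sigma_j-p)^+$ and $\Theta=(W,\hat\cH,\cE_{-j},\sigma)$. Draw $\tilde\cE_j$ from the conditional law of $\cE_j$ given $\Theta$, conditionally independently of $(W',\cE_j)$. Let $\tilde\cH$ be $\cH$ with $\cE_j$ replaced by $\tilde\cE_j$. Then
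\begin{equation}\label{eq:law}
(W,\tilde\cH,\sigma)\text{ has the same law as }(W,\cH,\sigma).
\end{equation}
A tilde marks quantities computed from $(W,\tilde\cH,\sigma)$. For $l\ne j$, BS $l$ does not know $\cE_j$. Hence $\tilde\bx_l=\bx_l$ and $\tilde Z_l=Z_l$, and $\bx_l'$ is a function of
\[
C=(W',\tilde\cH,\sigma).
\]
The variable $C$ is nearly independent of the original error $\cE_j$. To see this, note that $\cE_j$ is independent of $(W,\hat\cH,\cE_{-j})$, and also of $(W',\hat\cH,\cE_{-j})$. It follows that $\MI(\cE_j;W',\hat\cH,\cE_{-j},\sigma)\le\Ent(\sigma)$ and
\[
\MI(\cE_j;\tilde\cE_j\,|\,W',\hat\cH,\cE_{-j},\sigma)\le\MI(\tilde\cE_j;\Theta,W',\cE_j)=\MI(\tilde\cE_j;\Theta)=\MI(\cE_j;\Theta)\le\Ent(\sigma).
\]
Adding the two bounds gives
\begin{equation}\label{eq:indep}
\MI(\cE_j;C)\lesssim0 .
\end{equation}

\emph{Step 2: A short description of the change.} Let $\Delta=(Q_r\tilde\bx_j,\,Q_r\bdel_j)$. By \eqref{eq:Zknown}, $\Ent(Z_{-j}|C)\lesssim0$. Together with \eqref{eq:law}, this gives
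\[
\Ent(\tilde Z_j|C)\lesssim\Ent(\tilde Z_j|\tilde Z_{-j},\tilde\cH)=\Ent(Z_j|Z_{-j},\cH).
\]
By \eqref{eq:small}, both $\Ent(Q_r\tilde\bx_j|\tilde Z_j,\sigma)$ and $\Ent(Q_r\bdel_j|\sigma)$ are $\lesssim M|(\sigma_j-r)^+|$. Hence
\begin{equation}\label{eq:descr}
\Ent(\Delta|C)\lesssim2M\,|(\sigma_j-r)^+|+\Ent(Z_j|Z_{-j},\cH).
\end{equation}

\emph{Step 3: The new output reveals the old error.} Let $k\in\cK$. Slot by slot,
\[
\tilde u_k=\sum_{l\ne j}\bh_{l,k}^T\bx_l'+\tilde\bh_{j,k}^T\tilde\bx_j-\bh_{j,k}^T\bdel_j+(u_k-u_k').
\]
Let $\bar\bx=2^rQ_r\tilde\bx_j$ and $\bar\bdel=2^rQ_r\bdel_j$, and define
\[
w_k=\sum_{l\ne j}\bh_{l,k}^T\bx_l'+\tilde\bh_{j,k}^T\bar\bx-\hat\bh_{j,k}^T\bar\bdel .
\]
This is a function of $(C,\Delta)$. By \eqref{eq:collide},
\begin{equation}\label{eq:reveal}
\tilde u_k-w_k+\eta\,\be_{j,k}^T\bar\bdel\quad\text{is $r$-small}.
\end{equation}
Since $\eta\le\min\{1,2^{1-p}\}$ and $\bdel_j$ is $\sigma_j$-small, $\eta\bar\bdel$ is $r'$-small. So is $\tilde u_k-w_k$, and \eqref{eq:small} yields
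\begin{equation}\label{eq:coarse}
\Ent(Q_{r'}\tilde u_k\,|\,C,\Delta)\lesssim0 .
\end{equation}

Choose a constant $c_0$ with $2^{c_0-2}\ge\sqrt{2M}$, and let $\mathcal S=\{t:r'(t)\ge r(t)+c_0\}$. For $t\in\mathcal S$, we have $r'(t)=\sigma_j(t)-p$ and
\[
\|\bar\bdel(t)\|\ge2^{\sigma_j(t)-1}-\sqrt{2M}\,2^{r(t)}\ge2^{\sigma_j(t)-2}.
\]
Thus $\eta\|\bar\bdel(t)\|\ge2^{r'(t)-3}$. By \eqref{eq:reveal}, the variables $B=(C,\Delta,Q_r\tilde u_k)$ determine, for each $t\in\mathcal S$, the unit vector $\bar\bdel(t)/\|\bar\bdel(t)\|$, and they determine the component $\be_{j,k}^T(t)\bar\bdel(t)/\|\bar\bdel(t)\|$ up to an error $2^{r(t)-r'(t)}\xi(t)$. Here $\xi$, extended by zero outside $\mathcal S$, is $0$-small.

We bound $\mathsf h(\be_{j,k}|B)$ by the cross-entropy with a product density. Use a density proportional to $(2+|\xi(t)|)^{-3}$ for each $\xi(t)$ with $t\in\mathcal S$. Use standard Gaussian densities for the orthogonal components and for the slots outside $\mathcal S$. Accounting for the scaling of $\xi(t)$,
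\[
\mathsf h(\be_{j,k}|B)\le-2\,\mathbb E\sum_{t\in\mathcal S}\big(r'(t)-r(t)\big)+O(n)\le-(|r'|-|r|)+O(n).
\]
Since $\mathsf h(\be_{j,k})=nM\log(\pi e\beta_{j,k})$, we obtain
\begin{equation}\label{eq:fine}
|r'|-|r|\lesssim\MI(\be_{j,k};B)\le\MI(\be_{j,k};C,\Delta)+\Ent(Q_r\tilde u_k\,|\,C,\Delta).
\end{equation}

\emph{Step 4: Summation.} By \eqref{eq:collide}, $W_\cK$ is a function of $C$. Using \eqref{eq:law}, \eqref{eq:coarse}, and \eqref{eq:fine},
\begin{align*}
\Ent(Q_ru_k\,|\,Q_{r'}u_k,W_\cK,\cH,\sigma)&=\Ent(Q_r\tilde u_k\,|\,Q_{r'}\tilde u_k,W_\cK,\tilde\cH,\sigma)\\
&\ge\Ent(Q_r\tilde u_k\,|\,C,\Delta)-\Ent(Q_{r'}\tilde u_k\,|\,C,\Delta)\\
&\gtrsim|r'|-|r|-\MI(\be_{j,k};C,\Delta).
\end{align*}
The quantizers are nested, so \eqref{eq:phi} gives
\begin{equation}\label{eq:incr}
\varphi(r')-\varphi(r)=\sum_{k\in\cK}\Big(|r'|-|r|-\Ent(Q_ru_k\,|\,Q_{r'}u_k,W_\cK,\cH,\sigma)\Big).
\end{equation}
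The errors $\be_{j,k}$ are independent over $k$. With \eqref{eq:indep}, we conclude that
\[
\varphi(r')-\varphi(r)\lesssim\sum_{k\in\cK}\MI(\be_{j,k};C,\Delta)\le\MI(\cE_j;C,\Delta)\lesssim\Ent(\Delta|C).
\]
Finally, insert \eqref{eq:descr}, sum over $j$, and use $\sum_j\Ent(Z_j|Z_{-j},\cH)\le\Ent(Z|\cH)\lesssim mV$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

If $\mu>\kappa$, the right side of \eqref{eq:conv} exceeds one. So assume that $m=M\mu\le K$, and put $\theta=\sqrt{2mK}$. Write $\bx=(\bx_1,\ldots,\bx_L)$.

\emph{Step 1: A profile common to all users.} Among all profiles $\rho$ that are jointly distributed with $(W,\cH)$, choose one for which
\[
\Psi(\rho)=\Ent(Q_\rho\bx\,|\,\cH)+\theta|\rho|
\]
is within one bit of the infimum. Comparison with the constant profile $q$ shows that $\Ent(Q_\rho\bx|\cH)\lesssim\theta V$. Since the messages are independent,
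\begin{equation}\label{eq:genie}
\sum_{k=1}^K\MI(W_k;Q_\rho\bx\,|\,\cH)\lesssim\theta V .
\end{equation}
For any other profile $s$ on the same probability space, $\Psi(\rho)\le\Psi(\rho\wedge s)+1$. Also, $Q_{\rho\wedge s}\bx$ is a function of $(Q_\rho\bx,Q_s\bx,\rho,s)$. Therefore
\begin{equation}\label{eq:dense}
\theta\,|(\rho-s)^+|\lesssim\Ent(Q_s\bx\,|\,\cH).
\end{equation}

\emph{Step 2: One band.} Fix a set $\cK$ of $m$ users. Construct $W'$ and $\sigma$ as in Section~\ref{sec:conv}, conditionally independently of $\rho$ given $(W,\cH)$. Let $\sigma_{(i)}(t)$ be the $i$th largest of $\sigma_1(t),\ldots,\sigma_L(t)$, with $\sigma_{(i)}=0$ for $i>L$.

On profiles that are functions of $\sigma$, we have $\varphi(0)=0$. The identity \eqref{eq:incr} holds for all $r\le r'$ and shows that
\begin{equation}\label{eq:mono}
0\le\varphi(r')-\varphi(r)\le m\,(|r'|-|r|).
\end{equation}
Given $\sigma$, the variable $Q_{r\wedge s}u_k$ is equivalent to the pair $(Q_ru_k,Q_su_k)$, while $Q_{r\vee s}u_k$ is a function of either member. Submodularity of entropy thus gives
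\[
\varphi(r\vee s)+\varphi(r\wedge s)\le\varphi(r)+\varphi(s).
\]

Let $1\le\lambda\le L$ be an integer and put $r=\sigma_{(b\lambda)}$. The $L$ profiles $r\vee(\sigma_j-p)^+$ can be sorted in all slots at once by a fixed sequence of steps, each replacing two profiles by their maximum and minimum. No step increases the sum of the values of $\varphi$. Hence \eqref{eq:resample} remains true with $\sigma_{(j)}$ in place of $\sigma_j$.

By \eqref{eq:mono}, all terms of the sorted sum are nonnegative, and each of the first $\lambda$ terms is at least $\varphi(r^*)-\varphi(r)$, where $r^*=r\vee(\sigma_{(\lambda)}-p)^+$. Moreover, $r^*\le\sigma_{(\lambda)}\le r^*+p$ and $2np\le\alpha V$. Using \eqref{eq:mono} once more,
\begin{equation}\label{eq:band}
\varphi(\sigma_{(\lambda)})-\varphi(\sigma_{(b\lambda)})\lesssim m\alpha V+\frac{2M\,N(\sigma_{(b\lambda)})+mV}{\lambda}.
\end{equation}
This also holds for $\lambda>L$, where the left side is zero.

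\emph{Step 3: All bands.} Put $\mu_i=\mu b^i$ and $s_i=\sigma_{(\mu_i)}$ for $0\le i\le a$. Since $L<\mu_a$, we have $s_a=0$. Let $V_0=V-|s_0|$ and $V_i=|s_{i-1}|-|s_i|$, so that $\sum_{i=0}^aV_i=V$. In each slot, fewer than $\mu_j$ BSs have $\sigma_l(t)>s_j(t)$. Counting level by level gives
\begin{equation}\label{eq:count}
N(s_i)\le\sum_{j=0}^i\mu_jV_j .
\end{equation}
As $b\ge2$, it follows that
\[
\sum_{i=1}^a\frac{N(s_i)}{\mu_{i-1}}\le\sum_{j=0}^aV_j\sum_{i\ge j}b^{\,j-i+1}\le2bV,\qquad \sum_{i=1}^a\frac1{\mu_{i-1}}\le\frac2\mu .
\]
Adding \eqref{eq:band} for $\lambda=\mu_0,\ldots,\mu_{a-1}$ and using $m=M\mu$, we obtain
\begin{equation}\label{eq:free}
\varphi(s_0)\lesssim mV\left(a\alpha+\frac{4b+2}{\mu}\right).
\end{equation}
By \eqref{eq:Z} and \eqref{eq:count}, we also have $\Ent(Q_{s_0}\bx|\cH)\lesssim\Ent(Z|\cH)+M\,N(s_0)\lesssim2mV$. Then \eqref{eq:dense} gives
\begin{equation}\label{eq:gap}
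|(\rho-s_0)^+|\lesssim2mV/\theta .
\end{equation}

\emph{Step 4: The rates.} For $k\in\cK$, \eqref{eq:fano} implies
\[
nR_k\lesssim\MI(W_k;Q_{s_0}u_k,\sigma\,|\,\cH)+\MI(W_k;Q_0u_k\,|\,Q_{s_0}u_k,\sigma,\cH).
\]
The second term is at most the $k$th summand of $\varphi(s_0)$ in \eqref{eq:phi}. For the first term, note that $u_k-\sum_l\bh_{l,k}^T\,2^\rho Q_\rho\bx_l$ is $\rho$-small. By \eqref{eq:small}, this term is $\lesssim\MI(W_k;Q_\rho\bx|\cH)+|(\rho-s_0)^+|$. With \eqref{eq:free} and \eqref{eq:gap},
\[
n\sum_{k\in\cK}R_k\lesssim\sum_{k\in\cK}\MI(W_k;Q_\rho\bx\,|\,\cH)+mV\left(\frac{2m}{\theta}+a\alpha+\frac{4b+2}{\mu}\right).
\]
The profile $\rho$ does not depend on $\cK$. Add this inequality over the $K$ cyclic intervals of $m$ users, divide by $m$, and apply \eqref{eq:genie}. The result is
\[
n\sum_{k=1}^KR_k\lesssim KV\left(\frac\theta K+\frac{2m}\theta+a\alpha+\frac{4b+2}\mu\right).
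\]
Here $\theta/K+2m/\theta=\sqrt{8\mu/\kappa}$. Dividing by $nK\log P$ and letting $P\to\infty$ proves \eqref{eq:conv}. \hfill$\square$

\end{document}
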